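\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Minimal covering bodies with few facets or few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest face numbers of minimal covering bodies, that is, of inclusion minimal convex bodies whose integer translates cover $\RR^d$, are investigated. Codenotti, Freyer and Krivoku\'ca proved that these bodies are polytopes with at least $2d$ facets. It is shown that, apart from tiling parallelepipeds, they have at least $2d+2$ facets, and that this is sharp. Moreover, the least number of vertices is determined up to an absolute factor. It is linear in $d$, whereas convex tiles need superpolynomially many vertices.
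\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\RR^d$ is \emph{covering} if $K+\ZZ^d=\RR^d$. It is a \emph{tile} if, in addition, its integer translates do not overlap, and it is \emph{minimal covering} if no convex body properly contained in it is covering. The last two notions agree in the plane, but Xue and Zong \cite{XZ} showed that they differ for $d\geq3$. Codenotti, Freyer and Krivoku\'ca \cite[Theorem 1.1]{CFK} proved that every minimal covering body is a polytope with at least $2d$ facets. Polytopality was obtained independently by Lian and Xue \cite{LX}.

Our first result describes the equality case in this lower bound and gives the optimal bound for all other bodies.

\begin{theorem}\label{thm:facets}
A minimal covering body in $\RR^d$ is either a tiling parallelepiped or a polytope with at least $2d+2$ facets. The value $2d+2$ is attained for every $d\geq2$, and for $d\geq3$ it is attained by a body that is not a tile.
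\end{theorem}

One would like a lower bound theorem for the other face numbers $f_k$ as well, and above all for the number of vertices. Here the cube is not always extremal, since the Voronoi cell of the lattice $E_6$ has $54<2^6$ vertices \cite[Chapter 21]{CS}. Its powers still have exponentially many vertices, and the construction in \cite[Section 2.1]{CFK} also multiplies vertex numbers. We are not aware of any earlier family with subexponential growth. It turns out that the correct order is linear.

\begin{theorem}\label{thm:vertices}
There is an absolute constant $C$ such that, for every $d$, some minimal covering polytope $P\subset\RR^d$ has at most $Cd$ vertices and, more generally, satisfies
\[
f_k(P)\leq C\,2^k\binom{d}{k+1}\qquad\text{for all }0\leq k\leq d/2.
\]
\end{theorem}

\begin{corollary}
For fixed $k$, the least number of $k$-faces of a minimal covering body in $\RR^d$ is of order $d^{k+1}$. There is an absolute constant $C'$ such that the cube does not minimize $f_k$ for any $k\leq d/2-C'$.
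\end{corollary}

Indeed, every $d$-polytope has at least $\binom{d+1}{k+1}$ faces of dimension $k$. The cube has $2^{d-k}\binom dk$ of them, and the bound in Theorem \ref{thm:vertices} is at most $C(1+s)2^{-s}$ times this number, where $s=d-2k$. Our constants are very large (the proof gives $f_0(P)\leq2^{290}d$), and we do not determine the best ones.

Theorem \ref{thm:vertices} rests on a general lifting procedure, Theorem \ref{thm:lift}. It starts from a polytope in $\RR^j\times\RR^n$ whose slices over $\ZZ^j$ jointly form a minimal covering of $\RR^n/\ZZ^n$. It returns a single minimal covering body, and the number of vertices grows by a factor that depends on $j$ only.

\subsection*{Related concepts}
Lemma \ref{lem:opposed} below is implicit in the proof of \cite[Theorem 2.7]{CFK}. Placing polytopes over the vertices of a hexagon is the idea of Xue and Zong \cite{XZ}, and Cayley sums of different tiles are studied in \cite{CFK}. In these constructions every fiber is covering by itself, which is the restriction that we remove. Lian and Xue \cite{LX} used Reeve tetrahedra to obtain minimal covering bodies of arbitrarily large volume.

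We also borrow two devices from integer programming, both of which appear in the work of Nguyen and Pak \cite{NP1,NP2}. Several polytopes can be combined into one by placing them over the vertices of a cube, and arbitrarily many convergents of a continued fraction can be singled out by a bounded number of linear inequalities.

\subsection*{Outline}
Theorem \ref{thm:facets} is proved in Section \ref{sec:facets}. Section \ref{sec:lift} contains the lifting procedure. In Section \ref{sec:vertices} we apply it to an arrangement of cross-polytopes, prove Theorem \ref{thm:vertices}, and compare the result with the case of tiles.

\section{Minimal covering bodies with few facets}\label{sec:facets}

We call a point $x$ of a polytope $P\subset\RR^d$ \emph{private} if $x+z\notin P$ for all $z\in\ZZ^d\setminus\{0\}$. The local criterion for minimality then reads as follows.

\begin{lemma}[{\cite[Lemma 2.2]{CFK}}]\label{lem:private}
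A covering polytope is minimal covering if and only if each of its vertices is a limit of private points.
\end{lemma}

We call a $d$-polytope in $\RR^d$ \emph{opposed} if for every vertex $v$ there is a set $T_v$ of outer facet normals, contained in an open linear halfspace, such that $-a\in\pos T_v$ for the outer normal $a$ of each facet through $v$. Here $\pos$ denotes the positive hull. Note that $T_v$ spans $\RR^d$ and that none of its facets contains $v$.

\begin{lemma}\label{lem:opposed}
Every minimal covering polytope $P$ is opposed.
\end{lemma}

\begin{proof}
Let $v$ be a vertex. There are finitely many $z\in\ZZ^d\setminus\{0\}$ with $v+z\in P$. Choose a private point $v+w$ so close to $v$ that, for each such $z$, the point $v+z+w$ satisfies all facet inequalities that are strict at $v+z$. Let $T_v$ consist of the facet normals $a$ with $\langle a,w\rangle>0$. Since $v+z+w\notin P$, each of these points $v+z$ lies on a facet with normal in $T_v$.

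Suppose that $\langle a,w'\rangle>0$ for all $a\in T_v$. For small $\eps>0$, no non-zero integer translate of $v+\eps w'$ lies in $P$, so $v+\eps w'\in P$. Taking closures and dual cones gives the claim.
\end{proof}

The \emph{slack} of a facet is an affine function that vanishes on it and is positive in the interior of $P$. A \emph{relation} is a linear combination of slacks that is constant. Opposed polytopes have the following property.
\begin{itemize}
\item[(R)] For every vertex $v$ and every facet $b$ through $v$, some relation with non-negative coefficients involves $b$, and otherwise only facets from $T_v$.
\end{itemize}
We identify facets with their normals where convenient.

\begin{lemma}\label{lem:box}
Let $P=\{t\in\RR^d:t\geq0,\ Ht\leq c\}$ be opposed, where the matrix $H$ is non-negative and has no zero row. Then every unit vector is a multiple of a row of $H$. In particular, an opposed polytope with $2d$ facets is a parallelepiped.
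\end{lemma}

\begin{proof}
We have $c>0$, so the origin is a simple vertex. By (R), each unit vector is a non-negative combination of rows, and hence a multiple of one row. If an opposed polytope has $2d$ facets, then $T_v$ consists of the $d$ facets that miss $v$. With their slacks as coordinates, (R) brings the polytope into the above form, and $H$ has $d$ rows.
\end{proof}

The main step concerns one additional facet. Consider the property
\begin{equation}\label{eq:chord}
\text{for every $z\in P-P$ there is a vertex $v$ with $v+z\in P$ or $v-z\in P$.}
\end{equation}
Segments have it. So do polygons, because among the longest chords in a given direction there is one that ends at a vertex. It also passes from $Q$ to $Q\times[0,1]$, and thus it holds for parallelepipeds.

\begin{proposition}\label{prop:chord}
Every opposed $d$-polytope $P$ with $2d+1$ facets satisfies \eqref{eq:chord}.
\end{proposition}

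\begin{proof}
We use induction and may assume $d\geq3$. Small parallel displacements of the facets keep $P$ opposed, and \eqref{eq:chord} survives when the displacements tend to zero. So we may assume that $P$ is simple.

For a vertex $v$, let $I$ be the set of the $d$ facets through $v$, and let $J$ be the set of the other $d+1$ facets. Denote the corresponding vectors of slacks by $s$ and $t$. By (R) we have $s=c-Mt$, where the matrix $M$ is non-negative and vanishes outside the columns in $T_v$. We write $M_b$ for its rows. Up to scaling there is a unique non-trivial relation $\sum_{j\in J}\alpha_jt_j$, which we call the \emph{outer relation} of $v$. Every relation has a coefficient vector of the form
\[
(m,\ mM-\rho\alpha),\qquad m\in\RR^I,\ \rho\in\RR.
\]

\emph{Case 1: $\alpha\geq0$ for some vertex $v$.} Since $T_v$ lies in an open halfspace, it misses a facet $j$ with $\alpha_j>0$. With the other $d$ slacks from $J$ as coordinates, $P$ has the form in Lemma \ref{lem:box}. After scaling we obtain
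\[
P=\{t\in[0,1]^d:\langle h,t\rangle\leq\gamma\},\qquad h\geq0,\ \gamma>0.
\]
At a vertex on the last facet, (R) forces $t_i>0$ for all $i\in\supp h$. Hence $P$ contains the entire facet $\{t_i=0\}$ of the cube for each such $i$.

Let $z\in P-P$, and assume $\langle h,z\rangle\leq0$ after a change of sign. Let $w(z)$ be the vertex of the cube whose $i$th coordinate is $0$ exactly if $z_i\geq0$. If $z_i>0$ for some $i\in\supp h$, then $w(z)$ and $w(z)+z$ lie in $P$. Otherwise $\langle h,w(-z)\rangle=0$. Then $w(-z)$ and $w(-z)-z$ lie in $P$, since $|\langle h,z\rangle|\leq\gamma$.

\emph{Case 2: every outer relation has coefficients of both signs.} Choose $v$ and the sign of $\alpha$ so that the number of negative coefficients is minimal. Scale the slacks so that $\alpha_j\in\{0,\pm1\}$. For $b\in I$, let $v_b$ be the neighbor of $v$ that is not on $b$, and let $b'\in J$ be the new facet through $v_b$. By (R) at $v_b$, for every $a\in I\setminus\{b\}$ there are $\lambda\geq0$ and $\rho\in\RR$ with
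\begin{equation}\label{eq:pivot}
M_a+\lambda M_b-\rho\alpha\geq0,\quad\text{with equality in the entry }b'.
\end{equation}

Suppose first that $\alpha_{b'}=0$ for some $b$. Then $M_{ab'}=0$ for all $a\neq b$, so all facets except $b$ and $b'$ are parallel to a common line. In suitable coordinates $(x,\tau)$ these facets are vertical, while $b'$ and $b$ are given by $0\leq\tau\leq h(x)$ with $h$ affine. Let $w$ be a vertex of $b'$ that maximizes $h$. Then $\nabla h$ is a non-negative combination of the normals of the vertical facets through $w$, so $-\nabla h\in\pos T_w$. A representation of the last unit vector $e_d$ in $\pos T_w$ has to use the normal $e_d-\nabla h$ with coefficient one, so $\nabla h\in\pos T_w$ as well. Thus $h$ is constant and $P$ is a prism. Its base is opposed and has $2d-1$ facets, and we conclude by induction.

It remains to derive a contradiction if $\alpha_{b'}\neq0$ for all $b$. The outer relation of $v_b$ is then $(e_b,\ M_b-M_{bb'}\alpha_{b'}\alpha)$. It is negative exactly at those $j$ with $\alpha_j=\alpha_{b'}$ and $M_{bj}<M_{bb'}$. By the choice of $v$, this implies that $b'$ lies in $X=\{j:\alpha_j=1\}$. Put
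\[
K_b=\{j\in X:M_{bj}\leq M_{bb'}\},\qquad K_b^\circ=\{j\in X:M_{bj}<M_{bb'}\}.
\]
By the assumption of Case 2 we have $K_b^\circ\neq\emptyset$, and so $M_{bb'}>0$. From \eqref{eq:pivot} we get
\begin{equation}\label{eq:cap}
M_{aj}\geq M_{ab'}\qquad\text{for all }j\in K_b\text{ and }a\neq b.
\end{equation}
If $a\neq b$ and $K_a\cap K_b\neq\emptyset$, then \eqref{eq:cap} gives $b'\in K_a$ and $a'\in K_b$. Using it once more, we find that
\begin{equation}\label{eq:agree}
K_a\cap K_b\neq\emptyset\quad\Longrightarrow\quad M_{ea'}=M_{eb'}\ \text{ for all }e\neq a,b.
\end{equation}

Write $a\sim b$ if $a=b$, or if $a'\in K_b^\circ$ and $b'\in K_a^\circ$. By \eqref{eq:cap}, $K_a^\circ\cap K_b^\circ\neq\emptyset$ implies $a\sim b$. If $a\sim b$ and $a\sim e$ for three distinct rows, then $a'\in K_b^\circ\cap K_e^\circ$. So $\sim$ is an equivalence relation, and the unions of the sets $K_b^\circ$ over different classes are disjoint. For a class with $k$ rows, this union has at least $k$ elements: it is non-empty, and for $k\geq2$ it contains the $k$ distinct columns $b'$. Hence $|X|\geq d$, which means that $J=X\cup\{y\}$ with $\alpha_y=-1$.

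We substitute $t_y=\sum_{j\in X}t_j-\gamma$. This adds a non-negative constant to each row of $M$ on $X$ and affects none of the above. Now $M$ is a non-negative $d\times d$ matrix and
\[
P=\Big\{t\in\RR^X:t\geq0,\ \sum t_j\geq\gamma,\ Mt\leq c\Big\}.
\]
Here $\gamma>0$, as $y$ is a facet.

Fix $j\in X$. Scaling down a point of the facet $j$ shows that some vertex $w$ lies on both $j$ and $y$. Let $X'\ni j$ be the set of zero coordinates of $w$. As $P$ is simple, exactly $|X'|+1$ facets from $I$ miss $w$. The relations that do not involve $y$ are $(m,mM)$. So (R) at $w$ shows that the rows which are tight at $w$ vanish on $X'$. No other row vanishes on $X'$, since it would give a non-negative outer relation at $w$. Applying (R) also to the facets in $X'$, we have:
\begin{enumerate}
\item[(i)] Exactly $|X'|+1$ rows of $M$ are non-zero on $X'$.
\item[(ii)] For each $i\in X'$, some row is non-zero at $i$ and zero on $X'\setminus\{i\}$.
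\end{enumerate}
Consequently every column $j$ has at most two non-zero entries.

If every column $b'$ had support $\{b\}$, then $M$ would be a permuted diagonal matrix, contrary to (i). So some column $b'$ has support $\{a,b\}$. For any third row $e$ we have $b'\in K_e\cap K_b$, and \eqref{eq:agree} gives $M_{ae'}>0$. Thus $e'$ has support $\{a,e\}$ for every $e\neq a$. If $a'$ had support $\{f,a\}$ with $f\neq a$, the same argument would give $e'$ the support $\{f,e\}$ for $e\neq a,f$. This is impossible since $d\geq3$. So $a'$ has support $\{a\}$, and row $a$ is non-zero in all $d$ columns. For $j=a'$, (ii) now forces $X'=\{a'\}$, which contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facets}]
By \cite[Theorem 1.1]{CFK}, a minimal covering body $P$ is a polytope with at least $2d$ facets. Suppose that it has at most $2d+1$. Then it satisfies \eqref{eq:chord} by Lemmas \ref{lem:opposed} and \ref{lem:box} and Proposition \ref{prop:chord}.

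Assume that an integer vector $z\neq0$ lies in the interior of $P-P$. After a change of sign, there are a vertex $v$ and $\lambda\in(0,1)$ with $v+z/\lambda\in P$. For all $x\in P$ close to $v$,
\[
x+z=(1-\lambda)\Big(v+\frac{x-v}{1-\lambda}\Big)+\lambda\Big(v+\frac z\lambda\Big)\in P,
\]
contrary to Lemma \ref{lem:private}. So $P$ is a tile. Tiles are centrally symmetric \cite{McM}. Hence $P$ has exactly $2d$ facets and is a parallelepiped.

The product of a tiling hexagon with $[0,1]^{d-2}$ has $2d+2$ facets. The body $\conv\{0,e_1,e_2,e_1+e_2+e_3\}+[0,e_3]$ is minimal covering \cite[Theorem 1.2]{LX}, and it has eight facets and volume $7/6$. By Lemma \ref{lem:private}, its product with $[0,1]^{d-3}$ is the required non-tile.
\end{proof}

\section{From coverings by slices to covering bodies}\label{sec:lift}

Let $F\subset\RR^j\times\RR^n$ be a polytope, not necessarily of full dimension, with slices $F_z=\{y:(z,y)\in F\}$. We call $F$ \emph{slice minimal of type $(j,n)$} if
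\begin{enumerate}
\item[(a)] $\bigcup_{z\in\ZZ^j}F_z+\ZZ^n=\RR^n$, and
\item[(b)] every vertex of $F$ is a limit of private points of $F$ that lie in $\ZZ^j\times\RR^n$.
\end{enumerate}
By Lemma \ref{lem:private}, the slice minimal polytopes of type $(0,n)$ are the minimal covering polytopes in $\RR^n$.

\begin{theorem}\label{thm:lift}
Let $F$ be slice minimal of type $(j,n)$, where $j\geq1$. Then there is a slice minimal polytope $P$ of type $(j-1,n+14)$ that is the convex hull of at most $2^{14}$ affine images of $F$. The linear part of each of these affine maps is the identity on $\{0\}\times\RR^n$.
\end{theorem}

Here $\RR^n$ is identified with the last $n$ coordinates in both spaces. We write $\II=[-\frac12,\frac12]$. The following lemma provides two tiles whose Minkowski combinations have large fibers.

\begin{lemma}\label{lem:twist}
Let $Y\subset\RR^m$ be a sum of three segments. There are parallelepipeds $\Sigma^+,\Sigma^-\subset\RR^6\times\RR^m$, each projecting bijectively onto a tile of $\RR^6$, with the following property. For either sign, every $\mu\in[0,\frac12]$ and every $\sigma\in\RR^6$, there are $\sigma'\in\sigma+\ZZ^6$ and $c\in\RR^m$ with
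\[
\{\sigma'\}\times(c+\mu Y)\subseteq(1-\mu)\Sigma^\pm+\mu\Sigma^\mp.
\]
\end{lemma}

\begin{proof}
It suffices to treat one segment $[0,a]$, with $\RR^2$ in place of $\RR^6$, and to add three such constructions. We may assume $\mu>0$. Put
\[
g=\begin{pmatrix}3&-1\\10&-3\end{pmatrix},\qquad\Sigma^+=\II^2\times\{0\},\qquad\Sigma^-=\{(\xi,10\xi_1a):\xi\in g\II^2\}.
\]
The matrix $g$ is unimodular, and $g^2$ is minus the identity.

The set $(1-\mu)\II+\ZZ$ has gaps of length $\mu$ and components of length at least $\mu$. So every interval of length $3\mu$ has a subinterval of length $\mu$ inside one component. We apply this to the first and then to the second coordinate of $\sigma-\mu\kappa(3,10)$, $\kappa\in\II$. This gives $\sigma'\in\sigma+\ZZ^2$ and an interval of length $\frac1{10}$ of values $\kappa\in\II$ with
\[
\sigma'-\mu\kappa ge_1\in(1-\mu)\II^2.
\]
For these $\kappa$, the point $(\sigma',30\mu\kappa a)$ lies in $(1-\mu)\Sigma^++\mu\Sigma^-$.

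For the other sign, do the same with $g^{-1}\sigma$ and multiply by $g$. This gives $\sigma'+\mu\kappa e_1\in(1-\mu)g\II^2$, so that $(\sigma',10(\sigma'_1+\mu\kappa)a)$ lies in $(1-\mu)\Sigma^-+\mu\Sigma^+$.
\end{proof}

To prove Theorem \ref{thm:lift}, we place six prisms over $F$ at the vertices of a hexagon that is slightly larger than a tile. The fibers between the prisms are large and cover most of the space. At each prism, two translates of $P$ leave gaps that cross exactly at the integer slices of $F$.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By (a), some integer slice of $F$ has interior points in $\RR^n$. If $F$ equals this slice, we take its product with $[0,1]^{14}$. Otherwise, by (b), there is a vertex over another point of $\ZZ^j$. Write the points of $F$ as $(x,z,y)\in\RR\times\RR^{j-1}\times\RR^n$. After an affine unimodular transformation of $\RR^j$, we may assume that $F_{(0,0)}$ has interior points and that $F_{(1,0)}\neq\emptyset$. Then there is $\rho>0$ such that $F_{(x,0)}$ contains a ball of radius $\rho$ for all $x\in[0,\frac34]$.

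Fix $M\geq9$ with $|x+\frac12|\leq M/6$ on $F$, and put $\eps=1/M$. By Kronecker's theorem there is $a\in\RR^n$ such that $[0,\eps a/2]+\ZZ^n$ meets every ball of radius $\rho$. Let $\Sigma^\pm$ be given by Lemma \ref{lem:twist} for $Y=3\II^2\times[0,a]\subset\RR^2\times\RR^n$.

\smallskip
\emph{Step 1: The construction.} Let $E=\{u\in\RR^3:u_1+u_2+u_3=0\}$ and $A=E\cap\ZZ^3$. With indices modulo $3$, put
\[
b_i=3e_i-(1,1,1),\qquad s_i=e_{i+1}-e_{i+2},\qquad L_i(\xi_1,\xi_2)=\xi_1s_{i+1}+\xi_2s_{i+2}.
\]
Then $L_i\ZZ^2=A$, and $\Pi_i=L_i\II^2=\{u\in E:|u_{i+1}|,|u_{i+2}|\leq\frac12\}$ tiles $E$ with respect to $A$. The points $\pm b_i$ are the vertices of the hexagon $H=\{p\in E:p_i-p_k\leq3\text{ for all }i,k\}$. We use the coordinates and the lattice
\begin{align*}
(z,p,u,u',\sigma,t,y)&\in\RR^{j-1}\times E\times E\times E\times\RR^6\times\RR^2\times\RR^n,\\
\Gamma&=\ZZ^{j-1}\times(3-\eps)A\times A\times A\times\ZZ^6\times\ZZ^2\times\ZZ^n.
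\end{align*}
A linear change of $p,u,u'$ turns $\Gamma$ into the integer lattice. Regard $\Sigma^\pm$ as lying in the coordinates $(\sigma,t,y)$, and define
\begin{align*}
C_i^+&=\big\{\big(z,\ b_i,\ (x+\tfrac12)s_i,\ L_i(\pi+(M-1)\tau),\ 0,\ \tau,\ y\big)\big\}+\Sigma^+,\\
C_i^-&=\big\{\big(z,\ -b_i,\ L_i(\pi+(M-1)\tau),\ (x+\tfrac12)s_i,\ 0,\ \tau,\ y\big)\big\}+\Sigma^-,
\end{align*}
where $(x,z,y)$ runs over $F$ and $\pi,\tau$ run over $\II^2$. Let $P$ be the convex hull of these six sets. Each of them is affinely isomorphic to $F\times\II^{10}$, so $P$ is the convex hull of $6\cdot2^{10}$ images of $F$ of the required kind.

All arguments below are invariant under cyclic shifts of the indices. They are also invariant under exchanging the two signs, together with $p\leftrightarrow-p$ and $u\leftrightarrow u'$.

\smallskip
\emph{Step 2: The fibers.} Suppose that
\begin{equation}\label{eq:p}
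p=(1-\mu)b_1-\sum_i\mu_ib_i,\qquad\mu_i\geq0,\qquad\mu=\sum_i\mu_i\leq\tfrac12.
\end{equation}
Put $R=M\sum_i\mu_i\Pi_i$ and $U(x)=(1-\mu)(x+\frac12)s_1+R+A$. Given $\sigma$, let $c=(c_t,c_y)$ be the vector from Lemma \ref{lem:twist}. We claim that, for all $u'$ and $t$,
\begin{equation}\label{eq:fiber}
\left.\begin{array}{l}(x,z,y)\in F,\quad u\in U(x),\\ y'\in y+c_y+\mu[0,a]\end{array}\right\}\ \Longrightarrow\ (z,p,u,u',\sigma,t,y')\in P+\Gamma.
\end{equation}

We look for a representative in $(1-\mu)C_1^++\sum_i\mu_iC_i^-$, using the same point $(x,z,y)$ in all summands. Choose the parameters $\pi,\tau$ of the sets $C_i^-$ so as to obtain $u$ modulo $A$. Lemma \ref{lem:twist} gives $\sigma$ and $y'$, and it leaves a free summand $\omega\in3\mu\II^2$ in the coordinate $t$. To obtain $t$ and $u'$, we need $\omega$ and the parameters $\pi,\tau$ of $C_1^+$ to give prescribed values modulo $\ZZ^2$ to
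\[
(1-\mu)\tau+\omega\qquad\text{and}\qquad(1-\mu)\pi+(M-1)(1-\mu)\tau.
\]
This can be done one coordinate at a time. Represent the first value by $t_0\in\II$. Then $(1-\mu)\tau$ may be any point of $(1-\mu)\II\cap(t_0+3\mu\II)$, which is an interval of length at least $\mu$. So the second expression runs through an interval of length at least $(1-\mu)+(M-1)\mu\geq1$. This proves \eqref{eq:fiber}.

It follows that $P+\Gamma$ contains every point with integral $z$ and the given $p$ and $u$, provided that one of the following conditions holds.
\begin{enumerate}
\item[(I)] $\mu\geq\eps/2$, and $u\in U(x)$ for some $x\in[0,\frac34]$.
\item[(II)] $u\in U(x)$ for every integer $x$ with $|x+\frac12|\leq M/6$.
\end{enumerate}
For (I) this is due to the choice of $\rho$ and $a$, and for (II) it is due to (a).

\smallskip
\emph{Step 3: The covering property.} Let $p,u\in E$ be arbitrary. Reducing $p$ to the Voronoi cell of $(3-\eps)A$, we have $p_i-p_k\leq3-\eps$ for all $i,k$. By symmetry we may assume $p_1=\max_i|p_i|$, so that $p_2,p_3\leq0$.

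If $p_1\leq\frac32$, then \eqref{eq:p} holds with $(\mu_1,\mu_2,\mu_3)=\frac12e_1-\frac13p$ and $\mu=\frac12$. Some $\mu_i$ is at least $\frac16$, so $R\supseteq\Pi_i$ and (I) holds.

For $p\in H$ with $p_1>\frac32$, we have \eqref{eq:p} with
\[
\mu_1=0,\qquad\mu_2=1-\frac{p_1-p_3}3,\qquad\mu_3=1-\frac{p_1-p_2}3,\qquad\mu=2-p_1.
\]
In this case $R=M(\mu\II s_1+\mu_2\II s_3+\mu_3\II s_2)$. For every value of the first coordinate in $M\mu\II$, this set contains a translate of $M\mu\II s_1$ at that level. Moreover, $M\mu\geq\frac12$ implies $M\mu+\frac34(1-\mu)\geq1$. Therefore
\begin{equation}\label{eq:strip}
\text{(I) holds if }M\mu\geq\tfrac12\text{ and }\dist(u_1,\ZZ)\leq M\mu/2.
\end{equation}
This settles the case $p_1\leq2-\eps$, in which $M\mu\geq1$.

Finally let $p_1>2-\eps$. Then $p_2,p_3>-1$, so $p=b_1+\eps(\delta-e_1)$ with $\delta\geq0$ and $\delta_1+\delta_2+\delta_3=1$. The three points $b_i+\eps(\delta-e_i)\in H$ are congruent modulo $(3-\eps)A$, so we are again free to shift the indices. We have
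\[
M\mu_2=\frac{\delta_2+2\delta_3}3,\qquad M\mu_3=\frac{2\delta_2+\delta_3}3,\qquad M\mu=1-\delta_1.
\]
Call an index $i$ \emph{good} if $\dist(u_i,\ZZ)\leq(1-\delta_i)/2$. If two indices are good, then one of them has $\delta_i\leq\frac12$. We shift it to $1$ and apply \eqref{eq:strip}.

Otherwise we may assume that $2$ and $3$ are not good. Then
\[
u\in\tfrac12s_1+\delta_2\II s_3+\delta_3\II s_2+A.
\]
Using $s_3=\frac13s_3-\frac23s_2-\frac23s_1$ and the analogous identity for $s_2$, we find
\begin{align*}
R&=\delta_2\big(\II s_1+\tfrac13\II s_3+\tfrac23\II s_2\big)+\delta_3\big(\II s_1+\tfrac23\II s_3+\tfrac13\II s_2\big)\\
&\supseteq\delta_2\II s_3+\delta_3\II s_2+\tfrac13M\mu\,\II s_1.
\end{align*}
For an integer $x$ with $|x+\frac12|\leq M/6$, the last summand contains $\mu(x+\frac12)s_1$, and $(x+\frac12)s_1\equiv\frac12s_1$ modulo $A$. Hence (II) holds. So $P$ satisfies (a).

\smallskip
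\emph{Step 4: Private points.} On $P$ we have
\begin{equation}\label{eq:wall}
|u_i|\leq\tfrac M2(2-p_i),\qquad i=1,2,3.
\end{equation}
Indeed, let $k\neq i$. On $C_i^+$, $C_k^+$, $C_k^-$ and $C_i^-$, the coordinate $p_i$ equals $2$, $-1$, $1$ and $-2$, while $|u_i|$ is at most $0$, $M/6$, $M/2$ and $M$, respectively.

Every vertex of $P$ is a vertex of one of the six sets, say of $C_1^+$. By (b), it is a limit of points $\xi\in C_1^+$ of the following kind: $(x,z,y)$ is a private point of $F$ with $x$ and $z$ integral, and the remaining parameters lie in the relative interiors of $\II^2$, $\II^2$ and $\Sigma^+$. No other point of $C_1^+$ is congruent to such a $\xi$ modulo $\Gamma$. One sees this by comparing the coordinates $\sigma$, $t$, $u'$ and finally $(u,z,y)$.

For $\lambda>0$, let $\xi_\lambda$ arise from $\xi$ by adding $\eps\lambda(-2,1,1)$ to the coordinate $p$. By Step 3 there is $\gamma\in\Gamma$ with $\xi_\lambda+\gamma\in P$. We show that $\gamma=0$ is the only possibility when $\lambda$ is small. By compactness, we then have $\xi+\gamma\in P$. The points of $H$ congruent to $b_1$ are $b_1+(3-\eps)(e_i-e_1)$ for $i=1,2,3$, so the $p$-component of $\gamma$ is one of the vectors $(3-\eps)(e_i-e_1)$.

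If $i\neq1$, then $\xi_\lambda+\gamma$ has $p_i=2-\eps(1-\lambda)$ and $u_i\in\frac12+\ZZ$, which violates \eqref{eq:wall}. If $i=1$, then $\xi+\gamma$ lies in the face $C_1^+$ of $P$, and so $\gamma=0$. Hence $\xi_\lambda$ is a private point of $P$ with integral $z$, and $P$ satisfies (b).
\end{proof}

\section{Minimal covering bodies with few vertices}\label{sec:vertices}

Fix $n\geq3$ and put $r=n-1$. Define $q_0=0$, $q_1=1$ and $q_{i+1}=2nq_i-q_{i-1}$, so that $q_{i+1}>2rq_i$. Let
\[
\Omega=[-rq_n,rq_n]\cap\ZZ,\qquad X=\{\pm rq_1,\dots,\pm rq_n\}.
\]
The set $X$ will label the $2n$ vertices of a cross-polytope. Its complement has a description of bounded size.

\begin{lemma}\label{lem:sparse}
There are rational polytopes $Y_1,Y_2,Y_3\subset\RR^4$ with at most $9$, $9$ and $4$ vertices, and integral linear forms $\ell_1,\ell_2,\ell_3$, such that
\[
\bigcup_{\nu=1}^3\ell_\nu(Y_\nu\cap\ZZ^4)=\Omega\setminus(X\cup\{0\}).
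\]
\end{lemma}

\begin{proof}
The elements of $\Omega$ that are not divisible by $r$ are the values of $rq+s$ at the integer points of the rectangle $-q_n\leq q\leq q_n-1$, $1\leq s\leq r-1$. This gives $Y_3$.

The vectors $g_i=(q_i,q_{n+1-i})$, $0\leq i\leq n+1$, satisfy $g_{i+1}=2ng_i-g_{i-1}$. So any two consecutive ones form a basis of the same lattice $G$. Since they turn monotonically from one coordinate axis to the other, every non-negative point of $G$ is a sum of vectors $g_i$. For $1\leq q\leq q_n$, there is a unique $s(q)\in[0,q_{n+1}-1]$ with $(q,s(q))\in G$, and this point is a sum of vectors among $g_1,\dots,g_n$. The latter are pairwise incomparable in the coordinatewise order. Hence $q\notin\{q_1,\dots,q_n\}$ if and only if $s(q')\leq s(q)$ for some $1\leq q'<q$.

So these numbers $q$ are exactly the first coordinates of the points $(q,s,q',s')\in G\times G$ with
\[
1\leq q'\leq q-1\leq q_n-1,\qquad0\leq s'\leq s\leq q_{n+1}-1.
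\]
This is a product of two triangles. Written in a basis of $G\times G$, it serves as both $Y_1$ and $Y_2$, with the forms $rq$ and $-rq$.
\end{proof}

\begin{proposition}\label{prop:cross}
For every $n\geq3$ there is a slice minimal polytope of type $(20,n)$ that is the convex hull of at most $276$ positive homothets of $\{0\}\times K$, where $K\subset\RR^n$ is a cross-polytope.
\end{proposition}

\begin{proof}
Let $K$ be the unit ball of the $\ell_1$-norm, let $\one=(1,\dots,1)$, and put $\theta(m)=\sum_iq_im_i$ for $m\in\ZZ^n$. We work with the lattice $\Lambda=\theta^{-1}(N\ZZ)$ in place of $\ZZ^n$, where $N$ is chosen below. A linear map restores $\ZZ^n$ at the end.

For $m\in\ZZ^n$ and an integer $k\geq0$, let $B(m,k)=m+(k+\frac14)K$. We call the interior of $B(m,0)$ a \emph{pocket}, and $\theta(m)\bmod N$ its \emph{label}. Two pockets are congruent modulo $\Lambda$ exactly if their labels agree. We need three facts.
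\begin{enumerate}
\item The $\ell_1$-distances of any point to $\ZZ^n$ and to $\frac12\one+\ZZ^n$ add up to $n/2$. Hence $\frac12\one+\ZZ^n+(\frac n2-\frac14)K$ is precisely the complement of the pockets.
\item The ball $B(m,k)$ contains the pocket at $m'$ if $\|m-m'\|_1\leq k$, and is disjoint from it otherwise. Its vertices lie in the closures of the pockets at $m\pm ke_i$.
\item The map $\theta$ is injective on $rK\cap\ZZ^n$, because $q_{i+1}>2rq_i$. It sends this set into $\Omega$, and it sends the points $\pm re_i$ onto $X$.
\end{enumerate}
We now build three kinds of polytopes. They depend on integers $\gamma_1,\gamma_2$ and on six integer vectors $\kappa$.

\smallskip
\emph{First kind.} Take the convex hull in $\RR^3\times\RR^n$ of
\begin{align*}
&\{(1,0,0)\}\times B(\gamma_1e_1,r),&&\{(-1,0,0)\}\times B(\one-\gamma_1e_1,0),\\
&\{(0,1,N)\}\times B((N+\gamma_2)e_1,r),&&\{(0,-1,N)\}\times B(\one+(N-\gamma_2)e_1,0).
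\end{align*}
It projects to a tetrahedron whose only integer points, apart from the vertices, are $(0,0,k)$ with $0\leq k\leq N$. The slice over $(0,0,k)$ is $\frac12\one+ke_1+(\frac n2-\frac14)K$. Since $\theta(e_1)=1$, fact (1) shows that these slices cover, modulo $\Lambda$, precisely the complement of the pockets.

\smallskip
\emph{Second kind.} Let $i\in\{1,2\}$, and let $(Y,\ell)$ be one of the three pairs in Lemma \ref{lem:sparse}. Let $w_1,\dots,w_k$ be the vertices of $Y$, and let $D\geq2$ be a common denominator of their coordinates. Put
\[
Z=\conv\{(Dw_\alpha,(D-1)e_\alpha),\ (0,-e_\alpha):1\leq\alpha\leq k\}\subset\RR^4\times\RR^k,
\]
with coordinates $(w,f)$. The section of $Z$ at $f=0$ is $Y$. The $2k$ listed integer points project to the $2k$ vertices of a cross-polytope in $\RR^k$, so each of them is the only point of $Z$ with its value of $f$. We take the polytope
\[
\{(w,f,y):(w,f)\in Z,\ y\in\psi(w,f)e_1+\tfrac14K\},\qquad\psi(w,f)=\gamma_i+\ell(w)+\langle\kappa,f\rangle,
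\]
with a separate $\kappa\in\ZZ^k$ for each of the six choices of $i$ and $(Y,\ell)$. Its integer slices are closures of pockets. Those with $f=0$ have, in total, exactly the labels $\gamma_i+\omega$ with $\omega\in\Omega\setminus(X\cup\{0\})$.

\smallskip
To fix the parameters, consider $\gamma_i+\omega$ for $\omega\in\Omega$, the two expressions $\theta(\one)-\gamma_i$, and the values of $\psi$ at the integer points of the six polytopes $Z$. These are finitely many affine functions of $\gamma_1$, $\gamma_2$ and the vectors $\kappa$, and they do not depend on $N$. Choose the parameters so that distinct functions take distinct values. Then choose $N$ larger than all differences of these values.

The \emph{multiplicity} of a label is the number of pairs consisting of an integer slice and a pocket with this label inside that slice. Let $W$ consist of the two labels $\theta(\one)-\gamma_i$ and the labels at the vertices of the six polytopes $Z$. Then $|W|\leq2+4(9+9+4)=90$. By (2), (3) and the choice of parameters, every label in $W$ or in $\gamma_i+X$ has multiplicity one, and every label in $\gamma_i+\Omega$ has positive multiplicity.

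\smallskip
\emph{Third kind.} Removing $W$, $\gamma_1+\Omega$ and $\gamma_2+\Omega$ from the cycle $\ZZ/N\ZZ$ leaves at most $92$ arcs, which we represent by intervals of integers. For each arc that contains a label of multiplicity zero, let $\alpha\leq\beta$ be the first and the last such label, and add the polytope
\[
\{(k,y):k\in[\alpha,\beta],\ y\in ke_1+\tfrac14K\}\subset\RR\times\RR^n.
\]
Afterwards all labels have positive multiplicity. The labels $\alpha$ and $\beta$ have multiplicity one, and so do those in $W$ and in $\gamma_i+X$.

\smallskip
We have obtained at most $1+6+92<2^7$ polytopes, spanned by at most $4+88+184=276$ balls. Regard them as subsets of $\RR^{13}\times\RR^n$, place them over distinct vertices of $[0,1]^7$, and let $F\subset\RR^{20}\times\RR^n$ be their convex hull. The non-empty integer slices of $F$ are exactly the ones considered above, so (a) holds. By (2), each vertex of $F$ lies in the closure of a pocket of its slice whose label has multiplicity one. The points of such a pocket are private, so (b) holds.
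\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertices}]
For $d\leq282$ we take the cube. Otherwise, let $n=d-280$ and apply Theorem \ref{thm:lift} twenty times to the polytope from Proposition \ref{prop:cross}. This gives a minimal covering polytope
\[
P=\conv\bigcup_{i=1}^m(c_i+r_iK)\subset\RR^d,\qquad r_i>0,\quad m\leq276\cdot2^{280},
\]
where $K$ is an $n$-dimensional cross-polytope. In particular, $f_0(P)\leq2nm\leq2^{290}d$.

The polytope $P$ is a linear image of $\conv\bigcup_i(\{e_i\}\times r_iK)$, which is combinatorially the product of $K$ and a simplex with $m$ vertices. Face numbers do not increase under linear maps. Hence, for $k\leq d/2$,
\[
f_k(P)\leq2^m\max_{i\leq k}f_i(K)\leq2^m\max_{i\leq k}2^{i+1}\binom d{i+1}=2^{m+1}\,2^k\binom d{k+1}.\qedhere
\]
\end{proof}

\subsection{A remark on tiles}
Theorem \ref{thm:vertices} has no analogue for convex tiles. A tile $P$ is centrally symmetric and has centrally symmetric facets \cite{McM}. Every facet is determined by its center, which is the midpoint of two vertices, so $f_{d-1}(P)\leq f_0(P)^2$. Figiel, Lindenstrauss and Milman \cite{FLM} proved that $\log f_0\cdot\log f_{d-1}\geq cd$ for all centrally symmetric $d$-polytopes, with an absolute constant $c>0$. Therefore a tile has at least $\exp\sqrt{cd/2}$ vertices. In high dimensions, minimal covering bodies can thus have far fewer vertices than any convex tile.

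\begin{thebibliography}{9}

\bibitem{CFK} G.~Codenotti, A.~Freyer and K.~Krivoku\'ca, \emph{Minimal covering bodies and Brunn-Minkowski type inequalities for the covering radius}, arXiv:2606.14442, 2026.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{FLM} T.~Figiel, J.~Lindenstrauss and V.~D.~Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.

\bibitem{LX} Y.~Lian and F.~Xue, \emph{Minimal covering bodies and a Minkowski-type criterion for lattice coverings}, arXiv:2606.14584, 2026.

\bibitem{McM} P.~McMullen, \emph{Convex bodies which tile space by translation}, Mathematika 27 (1980), 113--121.

\bibitem{NP1} D.~Nguyen and I.~Pak, \emph{Complexity of short Presburger arithmetic}, arXiv:1704.00249, 2017.

\bibitem{NP2} D.~Nguyen and I.~Pak, \emph{Short Presburger arithmetic is hard}, arXiv:1708.08179, 2017.

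\bibitem{XZ} F.~Xue and C.~Zong, \emph{A note on lattice coverings}, arXiv:1402.4965, 2014.

\end{thebibliography}
\end{document}
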